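\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\res}{Res}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\KW}{\mathrm{KW}}
\newcommand{\BGW}{\mathrm{BGW}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{A short proof of the Givental decomposition with hard edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chekhov and Norbury proved that the partition function of topological recursion is obtained from a product of Kontsevich--Witten and Br\'ezin--Gross--Witten tau functions by a rescaling, a translation and a Givental operator. We give a short proof. These operators carry one free boson current to another, and the recursion can be read off from the square of the second current. The proof uses no graph sums or variational formulae, and it never factorises the Givental operator. We illustrate the result with the Legendre ensemble.
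\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The eigenvalues of a large random Hermitian matrix fill intervals with two kinds of endpoint. At a soft edge their density vanishes, and at a hard edge it diverges. A soft edge contributes a copy of the Kontsevich--Witten tau function $Z^{\KW}$ to the partition function, and a hard edge contributes a copy of the Br\'ezin--Gross--Witten tau function $Z^{\BGW}$. For example the Legendre ensemble has two hard edges, and
\begin{equation}\label{leg}
Z^{\mathrm{Leg}}=\hat R\,\hat T\,Z^{\BGW}(2\hbar,\{\sqrt2\,v^{k,1}\})\,Z^{\BGW}(-2\hbar,\{i\sqrt2\,v^{k,2}\})
\end{equation}
for a translation $\hat T$ and an operator $\hat R$ of the kind introduced by Givental \cite{Giv}. Chekhov and Norbury \cite{CN} showed that formulae of this type are a general feature of topological recursion. In this paper we give a short proof of their theorem.

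Topological recursion \cite{CE,EO} starts from a {\em spectral curve} $S=(\Sigma,B,x,y)$. Here $\Sigma$ is a Riemann surface, not necessarily compact or connected, and $B$ is a symmetric bidifferential whose only singularity is a double pole $dz\,dw/(z-w)^2$ on the diagonal. The function $x$ is meromorphic, and $dx$ has finitely many zeros $\cp_1,\dots,\cp_D$, all simple. Near $\cp_\alpha$ fix a coordinate $z$ with $x=x(\cp_\alpha)+\frac12z^2$, let $\sigma$ be the involution $z\mapsto-z$, and write $y=\sum_jy_{j,\alpha}z^j$. Each $\cp_\alpha$ is either {\em regular}, meaning that $y$ is holomorphic there and $dy\neq0$, or {\em irregular}, meaning that $y$ has a simple pole there. Put
\[
\omega_{0,1}=-y\,dx,\qquad\omega_{0,2}=B,\qquad K(p,q)=\frac12\,\frac{\int_{\sigma q}^qB(p,\cdot)}{\omega_{0,1}(q)-\omega_{0,1}(\sigma q)}.
\]
For $n\geq1$ and $2g-2+n>0$ the {\em correlators} are defined by
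\begin{multline}\label{TR}
\omega_{g,n}(p_1,\dots,p_n)=\sum_{\alpha=1}^D\res_{q=\cp_\alpha}K(p_1,q)\Big[\omega_{g-1,n+1}(q,\sigma q,p_2,\dots,p_n)\\
+\sum_{\substack{g_1+g_2=g\\ I\sqcup I'=\{2,\dots,n\}}}\omega_{g_1,|I|+1}(q,p_I)\,\omega_{g_2,|I'|+1}(\sigma q,p_{I'})\Big],
\end{multline}
where terms containing $\omega_{0,1}$ are left out. To form the {\em partition function}, one writes the correlators as polynomials in the auxiliary differentials
\begin{equation}\label{aux}
V_0^\alpha(p)=\res_{q=\cp_\alpha}\frac{B(p,q)}{z(q)},\qquad V_{k+1}^\alpha=-d\Big(\frac{V_k^\alpha}{dx}\Big)
\end{equation}
and replaces these by variables:
\begin{equation}\label{ZS}
Z^S=\exp\sum_{n\geq1,\ 2g-2+n>0}\frac{\hbar^{g-1}}{n!}\,\omega_{g,n}\Big|_{V_k^\alpha(p_i)=v^{k,\alpha}}.
\end{equation}

When all zeros of $dx$ are regular, Eynard \cite{Eyn} expressed the correlators as sums over graphs, and Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS} matched such sums with Givental's formula. Chekhov and Norbury added irregular vertices to the graphs and obtained the following.

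\begin{theorem}[\cite{CN}]\label{main}
Let $S$ be a spectral curve with partition function $Z^S$, for which $\cp_1,\dots,\cp_m$ are irregular and $\cp_{m+1},\dots,\cp_D$ are regular. Then, up to a factor independent of the $v^{k,\alpha}$,
\begin{equation}\label{decomp}
Z^S=\hat R\,\hat T\,\hat\Delta\prod_{\alpha=1}^mZ^{\BGW}(\hbar,\{v^{k,\alpha}\})\prod_{\alpha=m+1}^DZ^{\KW}(\hbar,\{v^{k,\alpha}\}).
\end{equation}
The rescaling $\hat\Delta$ and the translation $\hat T$ are given in Definition~\ref{defT}. The operator $\hat R$ is given in Definition~\ref{defR} and depends only on $(\Sigma,B,x)$.
\end{theorem}

The proof goes as follows. The Virasoro constraints for the rescaled and translated tau functions say that the square of a first order operator $J_0(z)$, applied to their product, is divisible by $y\,dx$. The operator $\hat R$ conjugates $J_0(z)$ to another first order operator $J(z)$, so the right side of \eqref{decomp} has the same property for $J(z)$. Written out with the Leibniz rule, this property becomes \eqref{TR}.

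\begin{remark}
The idea of transporting Virasoro constraints is not new. It appears in the work of Orantin \cite{Ora} and of Kostov and Orantin \cite{KO}, who use the same currents. The closest argument to ours is Milanov's \cite{Mil}, and we take from it the conjugation by $\hat R$ of the regularised square of a current. He starts from a Frobenius manifold and its periods, so that $R$ is given, $y$ is special and all points are regular. He relies on tameness of the ancestor potential and on a conjugation lemma from \cite{BM}.

General spectral curves can be treated with Airy structures \cite{KS,ABCO,BBCCN,BKS}. There one shows that \eqref{TR} is equivalent to loop equations, and these in turn to differential constraints with a unique solution. Xiong and Zhou \cite{XZ} instead compare two explicit recursions for coefficients, in the regular case. Both routes lead to the operator $\hat B$ of Appendix~\ref{sec:local}. To reach \eqref{decomp} one must still combine Eynard's factorisation of the Laplace transform of $B$ \cite{Eyn} with Givental's factorisation of $\hat R$ \cite{Giv}.

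Two things shorten the argument here. First, Lemma~\ref{darboux} shows in a few lines that the $V^\alpha_k$ extend to a Darboux basis. This lets Milanov's mechanism start from the spectral curve, and $\hat R$ then enters only through one commutator. Second, Proposition~\ref{criterion} needs no prior information on either side of \eqref{decomp}: neither symmetry nor loop equations for the correlators, and neither a genus expansion nor tameness for the right side. So one implication replaces the chain of equivalences. The only result quoted in the proof is Theorem~\ref{vir}.
\end{remark}

\begin{remark}\label{signs}
Our signs are chosen so that $x=\frac12z^2$, $y=z$ gives $V_k=(2k+1)!!\,z^{-2k-2}dz$ and $Z^S=Z^{\KW}$, as required in \cite[\S2]{CN}. For this, $K$ and the operator in \eqref{aux} need the opposite signs to those printed in the arXiv version of \cite{CN}. The argument of $R$ changes sign along with the latter. The factor in Theorem~\ref{main} is needed because $Z^S=1$ at $v=0$. It disappears if the free energies are included in \eqref{ZS}; see Remark~\ref{constant}.
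\end{remark}

Section~\ref{sec:tau} recalls the Virasoro constraints. Section~\ref{sec:part} gives a criterion for a series to be the partition function of $S$, and Section~\ref{sec:giv} verifies it for the right side of \eqref{decomp}. Section~\ref{sec:leg} treats the example \eqref{leg}, and the appendix deals with arbitrary local curves. Throughout, $(-1)!!=1$ and $\partial_{k,\alpha}=\partial/\partial v^{k,\alpha}$. A formal Laurent series is called holomorphic if it has no negative powers.

\section{The two KdV tau functions}\label{sec:tau}

Write $Z^{(1)}=Z^{\KW}$ and $Z^{(0)}=Z^{\BGW}$. These are series in $\hbar^{\pm1},t_0,t_1,\dots$, normalised by
\begin{align*}
\log Z^{\KW}&=\sum_{g,n,\vec k}\frac{\hbar^{g-1}}{n!}\int_{\overline{\mathcal M}_{g,n}}\prod_{i=1}^n\psi_i^{k_i}t_{k_i}=\frac{t_0^3}{6\hbar}+\frac{t_1}{24}+\cdots,\\
\log Z^{\BGW}&=-\frac18\log(1-t_0)+\frac{3\hbar\,t_1}{128(1-t_0)^3}+O(\hbar^2).
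\end{align*}
Give $\hbar$ {\em degree} $2$ and {\em weight} $0$, and give $t_k$ and $v^{k,\alpha}$ degree $1$ and weight $2k+1$. Call a series {\em admissible} if it has the form $1+\sum_{d\geq1}A_d$, where $A_d$ is a homogeneous polynomial of degree $d$ in $\hbar^{\pm1}$ and the variables. An admissible series has a logarithm. All identities between series are read degree by degree.

For $k\geq0$ and $s\in\{0,1\}$ put
\[
\xi_k=\frac{(2k+1)!!}{z^{2k+2}}\,dz,\qquad\eta_k=\frac{z^{2k}}{(2k-1)!!}\,dz,\qquad
j_s(z)=\sum_{k\geq0}\Big(\hbar\,\xi_k\frac{\partial}{\partial t_k}+(t_k-\delta_{k,s})\,\eta_k\Big).
\]
We call $j_s$ a {\em current}. The square of every current $j$ in this paper is defined by the same formula,
\begin{equation}\label{square}
j^{[2]}(z)=\Big(j(z)j(w)-\hbar\sum_{k\geq0}\xi_k(z)\eta_k(w)\Big)\Big|_{w=z}+\frac{\hbar\,dz^2}{4z^2}.
\end{equation}
For $j=j_s$ the subtraction just moves all derivatives to the right. Thus $j_s^{[2]}=4\hbar\sum_iL_i\,z^{-2i-2}dz^2$, where the $L_i$ are the usual Virasoro operators. For instance $L_0=\frac12\sum_k(2k+1)(t_k-\delta_{k,s})\frac{\partial}{\partial t_k}+\frac1{16}$.

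\begin{theorem}[\cite{Wit,Kon,DVV} for $s=1$; \cite{GN,Ale,DN} for $s=0$]\label{vir}
The series $Z^{(s)}$ is admissible, and its monomials of degree $d$ have weight $(2s+1)d$. It satisfies $L_iZ^{(s)}=0$ for $i\geq-s$, that is,
\begin{equation}\label{constraint}
j_s^{[2]}(z)\,Z^{(s)}=O(z^{2s})\,dz^2.
\end{equation}
\end{theorem}

\section{Partition function of a spectral curve}\label{sec:part}

\subsection{Auxiliary differentials}

Let $\ch=\bigoplus_{\alpha=1}^D\bc((z^2))\,dz$. A differential $\omega$ that is meromorphic near all the $\cp_\alpha$ has a {\em skew part} $\bar\omega=\frac12(\omega-\sigma^*\omega)\in\ch$. Write $\xi_k^\alpha$ and $\eta_k^\alpha$ for the copies of $\xi_k$ and $\eta_k$ in the $\alpha$th summand, and put $\xi^\alpha_{-k-1}=(-1)^k\eta_k^\alpha$ for $k\geq0$. Define an antisymmetric form on $\ch$ by $\Omega(\omega,\omega')=\sum_\alpha\res_{\cp_\alpha}\omega\int\omega'$, where $\int$ denotes the odd primitive. Then for all $k,l\in\bz$,
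\begin{equation}\label{xi}
-d\Big(\frac{\xi_k^\alpha}{dx}\Big)=\xi_{k+1}^\alpha,\qquad\Omega(\xi_k^\alpha,\xi_l^\beta)=(-1)^k\delta_{k+l,-1}\delta_{\alpha\beta}.
\end{equation}

Expand the skew part of $B$ in its second argument as $\bar B(p,\cdot)=\sum_{k\geq0,\alpha}W_k^\alpha(p)\,\eta_k^\alpha$, and let $\cv$ be the span of the differentials $W_k^\alpha$. Note that $W_0^\alpha=V_0^\alpha$. Near $(\cp_\alpha,\cp_\beta)$ we have $B=\delta_{\alpha\beta}\frac{dz\,dw}{(z-w)^2}+B^{\reg}$ with $B^{\reg}$ holomorphic. The part of $B^{\reg}$ that is skew in both arguments has the form $\bar B^{\reg}=\sum B^{\alpha\beta}_{kl}\eta_k(z)\eta_l(w)$ with $B^{\alpha\beta}_{kl}=B^{\beta\alpha}_{lk}$. Expanding in $w$, we see that $W_k^\alpha$ has principal part $\xi_k^\alpha$ and that
\begin{equation}\label{W}
\bar W_k^\alpha=\xi_k^\alpha+\sum_{l\geq0,\beta}B^{\alpha\beta}_{kl}\eta_l^\beta.
\end{equation}
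Since $\Omega(\xi_k^\alpha,\eta_l^\beta)=\delta_{kl}\delta_{\alpha\beta}$, it follows that
\begin{equation}\label{lagr}
\Omega(\bar U,\bar U')=0\quad\text{and}\quad\Omega\big(\bar U,\bar B(p,\cdot)\big)=U(p)\qquad\text{for all }U,U'\in\cv.
\end{equation}

The definition of $Z^S$ in \cite[\S3]{CN} rests on the property
\begin{equation}\label{span}
V_k^\alpha\in\cv\qquad\text{for all }k\geq0\text{ and all }\alpha.
\end{equation}
On a compact curve, and hence on any neighbourhood in it of the zeros of $dx$, this holds by induction. Indeed, if $V_k^\alpha\in\cv$, then $f=-V_k^\alpha/dx$ has poles only at the $\cp_\beta$, with odd principal parts. So $df(p)=\res_{q=p}f(q)B(p,q)=-\sum_\beta\res_{q=\cp_\beta}f(q)B(p,q)$ lies in $\cv$. On any other curve, \eqref{span} holds as soon as $Z^S$ is defined, by Proposition~\ref{necessary}. We therefore assume \eqref{span} until the appendix.

Define $D\times D$ matrices $M_0=1,M_1,M_2,\dots$ by the case $k=0$ of
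\begin{equation}\label{M}
\bar V_k^\alpha=\sum_{l\geq0,\beta}(M_l)^\alpha_\beta\,\xi^\beta_{k-l},
\end{equation}
and put $M(u)=\sum M_lu^l$. By \eqref{aux} and \eqref{xi}, formula \eqref{M} then holds for all $k\geq0$. Comparing principal parts shows that the $V_k^\alpha$ form a basis of $\cv$. For $k<0$ we take \eqref{M} as the definition of $\bar V_k^\alpha\in\ch$.

The next lemma is a form of Eynard's factorisation \cite[Appendix B]{Eyn}. Its proof runs a computation of Milanov \cite{Mil} backwards.

\begin{lemma}\label{darboux}
We have $M(-u)M(u)^T=1$ and $\displaystyle\bar B(p,\cdot)=\sum_{k\geq0,\alpha}(-1)^kV_k^\alpha(p)\,\bar V^\alpha_{-k-1}$.
\end{lemma}

\begin{proof}
By \eqref{xi} and \eqref{M}, for all $k,l\in\bz$,
\[
\Omega(\bar V_k^\alpha,\bar V_l^\beta)=(-1)^k\,[u^{k+l+1}]\big(M(-u)M(u)^T\big)^\alpha_\beta.
\]
The left side vanishes for $k,l\geq0$ by \eqref{lagr}, which proves the first claim. Hence $\Omega(\bar V_k^\alpha,\bar V_l^\beta)=(-1)^k\delta_{k+l,-1}\delta_{\alpha\beta}$ for all $k,l$. Being holomorphic, $\bar B(p,\cdot)$ is a series in the $\bar V^\alpha_{-k-1}$ with $k\geq0$. The coefficient of $(-1)^k\bar V^\alpha_{-k-1}$ is therefore $\Omega(\bar V_k^\alpha,\bar B(p,\cdot))$, which is $V_k^\alpha(p)$ by \eqref{lagr}.
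\end{proof}

\subsection{The current}

Put
\[
\nabla(p)=\sum_{k\geq0,\alpha}V_k^\alpha(p)\,\partial_{k,\alpha},\qquad
\phi=\sum_{k\geq0,\alpha}(-1)^kv^{k,\alpha}\,\bar V^\alpha_{-k-1},\qquad
\theta=\overline{y\,dx},
\]
and define the {\em current of $S$} to be $J=\hbar\bar\nabla+\phi-\theta$. Both $\phi$ and $\theta$ are holomorphic, and Lemma~\ref{darboux} says that
\begin{equation}\label{insert}
\nabla(p)\phi=\bar B(p,\cdot).
\end{equation}
In particular, by \eqref{W}, at each $\cp_\alpha$ we have
\begin{equation}\label{wick}
\bar\nabla(z)\phi(w)=\sum_{k\geq0}\xi_k(z)\eta_k(w)+\bar B^{\reg}(z,w).
\end{equation}
So when the bracket in \eqref{square} is formed from $J$ and applied to a polynomial, the exponents of $z$ and $w$ are bounded below. Thus $J^{[2]}$ is well defined.

\begin{proposition}\label{criterion}
Let $Z$ be an admissible series such that $\theta^{-1}J^{[2]}Z$ is holomorphic at every $\cp_\alpha$. Then the correlators of $S$ are symmetric polynomials in the $V_k^\alpha$, and $Z^S=Z/(Z|_{v=0})$.
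\end{proposition}

\begin{proof}
Put $F=\log Z$ and $Y=\hbar\bar\nabla F+\phi$, so that $JZ=(Y-\theta)Z$. Applying $J$ again and using \eqref{wick} gives
\[
Z^{-1}J^{[2]}Z=\theta^2-2\theta Y+Q,\qquad
Q=Y^2+\hbar^2\,\bar\nabla\bar\nabla F+\hbar\Big(\bar B^{\reg}(z,z)+\frac{dz^2}{4z^2}\Big).
\]
By hypothesis, then, $\hbar\bar\nabla F-Q/2\theta$ is holomorphic, so its pairing with $\bar B(p_1,\cdot)$ vanishes. By \eqref{lagr} and the identity $K(p_1,\cdot)=-\frac1{2\theta}\int\bar B(p_1,\cdot)$, this means that
\begin{equation}\label{master}
\hbar\nabla(p_1)F=-\sum_\alpha\res_{q=\cp_\alpha}K(p_1,q)\,Q(q).
\end{equation}

We now read off \eqref{TR}. For $g\in\bz$ and $n\geq1$ let
\[
\tilde\omega_{g,n}=[\hbar^{g-1}]\,\nabla(p_1)\cdots\nabla(p_n)F\big|_{v=0}\in\cv^{\otimes n},
\]
except that $\tilde\omega_{0,2}=B$. As $Z$ is admissible, all other $\tilde\omega_{g,n}$ with $2g-2+n\leq0$ vanish. By \eqref{insert}, the series $\prod_{i\in I}\nabla(p_i)\,Y(q)|_{v=0}$ is the skew part in $q$ of $\sum_g\hbar^g\tilde\omega_{g,|I|+1}(q,p_I)$.

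Apply $\nabla(p_2)\cdots\nabla(p_n)$ to \eqref{master}, set $v=0$ and take the coefficient of $\hbar^g$. By the Leibniz rule we obtain \eqref{TR} for the $\tilde\omega_{g,n}$, with one difference. The singular part $-dz^2/4z^2$ of $B(z,-z)$ appears as it should, but every other term $\mu(z,-z)$ of the bracket, including $B^{\reg}(z,-z)$, appears as $-\bar\mu(z,z)=\bar\mu(z,-z)$. Here $\bar\mu$ is the skew part of $\mu$ in both arguments.

This difference does not affect the residue. Indeed, $K\,dz$ is an odd function of $z$ with at most a simple pole. So a monomial $z^iw^j\,dz\,dw$ of $\mu$ contributes only if $i+j$ is even and $i+j\leq0$. No negative odd power occurs in $\mu$, because elements of $\cv$ have skew principal parts. Hence $i$ and $j$ are both even, and the monomial belongs to $\bar\mu$.

Thus the $\tilde\omega_{g,n}$ satisfy \eqref{TR}, with genera ranging over $\bz$. If $g<0$, every term on the right has a factor of negative genus. Induction on $2g-2+n$ therefore gives $\tilde\omega_{g,n}=0$ for $g<0$, and $\tilde\omega_{g,n}=\omega_{g,n}$ for $g\geq0$ and $2g-2+n>0$. By Taylor's formula, $F-F|_{v=0}=\log Z^S$.
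\end{proof}

\section{Givental decomposition}\label{sec:giv}

\subsection{Rescalings and translations}

Let $s_\alpha=0$ if $\cp_\alpha$ is irregular and $s_\alpha=1$ if it is regular. Then
\begin{equation}\label{theta}
\theta=\sum_\alpha\sum_{k\geq s_\alpha}(2k-1)!!\,y_{2k-1,\alpha}\,\eta_k^\alpha,
\end{equation}
and its leading term at $\cp_\alpha$ is $c_\alpha z^{2s_\alpha}dz$, where $c_\alpha=y_{2s_\alpha-1,\alpha}\neq0$.

\begin{definition}\label{defT}
The operator $\hat\Delta$ replaces $(\hbar,v^{k,\alpha})$ by $(c_\alpha^{-2}\hbar,c_\alpha^{-1}v^{k,\alpha})$ in the $\alpha$th factor of \eqref{decomp}. The operator $\hat T$ then shifts the $k$th time of that factor by $-(2k-1)!!\,y_{2k-1,\alpha}/c_\alpha$ for each $k>s_\alpha$. The result is
\begin{equation}\label{Z0}
Z_0=\prod_{\alpha=1}^DZ^{(s_\alpha)}(c_\alpha^{-2}\hbar,\{t_k^\alpha\}),\qquad
c_\alpha(t_k^\alpha-\delta_{k,s_\alpha})=v^{k,\alpha}-(2k-1)!!\,y_{2k-1,\alpha}.
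\end{equation}
\end{definition}

Put $J_0=\sum_{k\geq0,\alpha}\big(\hbar\,\xi_k^\alpha\,\partial_{k,\alpha}+v^{k,\alpha}\eta_k^\alpha\big)-\theta$.

\begin{lemma}\label{translate}
The series $Z_0$ is admissible, and $\theta^{-1}J_0^{[2]}Z_0$ is holomorphic at every $\cp_\alpha$.
\end{lemma}

\begin{proof}
A monomial of degree $d$ in $Z^{(s)}$ has weight $(2s+1)d$, so it has at most $\frac{2s+1}{2s+3}d\leq\frac35d$ factors $t_k$ with $k>s$. After translation it gives only terms of degree at least $\frac25d$. Hence $Z_0$ is well defined and admissible, and the substitution \eqref{Z0} can be made term by term in \eqref{constraint}. By \eqref{theta} it turns $c_\alpha j_{s_\alpha}$ into the component of $J_0$ at $\cp_\alpha$, and so it turns $c_\alpha^2j_{s_\alpha}^{[2]}$ into that of $J_0^{[2]}$.
\end{proof}

\subsection{The Givental operator}

\begin{definition}\label{defR}
Let $R(u)=M(u)^{-1}=\exp\sum_{\ell\geq1}r_\ell u^\ell$, and let $\hat R=\exp\hat r$, where
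\[
\hat r=\sum_{\ell\geq1}\sum_{\alpha,\beta}(r_\ell)^\alpha_\beta\Big(\sum_{k\geq0}v^{k,\beta}\partial_{k+\ell,\alpha}+\frac\hbar2\sum_{k=0}^{\ell-1}(-1)^{k+1}\partial_{k,\beta}\,\partial_{\ell-1-k,\alpha}\Big).
\]
\end{definition}

This is the quantisation described in the appendix of \cite{CN}. The matrix $R$ is also the one used there, with the sign of Remark~\ref{signs}. Indeed, integrating formally along the path of steepest descent $\Gamma_\beta$ at $\cp_\beta$, we have
\[
\big[R^{-1}(-u)\big]^\alpha_\beta=-\sqrt{\frac u{2\pi}}\int_{\Gamma_\beta}V_0^\alpha\,e^{(x(\cp_\beta)-x)/u},
\]
because this Gaussian integral sees only the skew part and sends $\xi^\beta_{-l}$ to $(-u)^l$.

The operator $\hat r$ preserves degree and strictly lowers weight. So $\hat R$ acts on each polynomial by a finite sum, and it preserves admissibility.

\begin{lemma}\label{rotate}
We have $\hat RJ_0=J\hat R$.
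\end{lemma}

\begin{proof}
For $k\geq0$ put $a_{k,\alpha}=\hbar\,\partial_{k,\alpha}$ and $a_{-k-1,\alpha}=(-1)^kv^{k,\alpha}$. Then
\[
J_0+\theta=\sum_{k\in\bz,\,\alpha}\xi_k^\alpha\,a_{k,\alpha},\qquad J+\theta=\sum_{k\in\bz,\,\alpha}\bar V_k^\alpha\,a_{k,\alpha}.
\]
From the definition of $\hat r$ we get $[\hat r,\partial_{k,\beta}]=-\sum_{\ell,\alpha}(r_\ell)^\alpha_\beta\,\partial_{k+\ell,\alpha}$ and
\[
[\hat r,v^{k,\beta}]=\sum_{\ell\leq k,\,\alpha}(r_\ell)^\beta_\alpha\,v^{k-\ell,\alpha}
+\frac\hbar2\sum_{\ell>k,\,\alpha}\Big((-1)^{k+1}(r_\ell)^\alpha_\beta+(-1)^{\ell-k}(r_\ell)^\beta_\alpha\Big)\partial_{\ell-1-k,\alpha}.
\]
Lemma~\ref{darboux} gives $(r_\ell)^\beta_\alpha=(-1)^{\ell+1}(r_\ell)^\alpha_\beta$, so these two formulae combine into
\[
[\hat r,a_{k,\beta}]=-\sum_{\ell,\alpha}(r_\ell)^\alpha_\beta\,a_{k+\ell,\alpha}\qquad(k\in\bz).
\]
Exponentiating, $\hat R\,a_{k,\beta}\,\hat R^{-1}=\sum_{l,\alpha}(M_l)^\alpha_\beta\,a_{k+l,\alpha}$. Multiply by $\xi_k^\beta$, sum over $k$ and $\beta$, and use \eqref{M}.
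\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{rotate}, $\hat RJ_0(z)J_0(w)=J(z)J(w)\hat R$. The remaining terms of \eqref{square} are the same for both currents and do not involve $v$. Hence
\[
\theta^{-1}J^{[2]}\,\hat RZ_0=\hat R\big(\theta^{-1}J_0^{[2]}Z_0\big),
\]
which is holomorphic by Lemma~\ref{translate}. Now apply Proposition~\ref{criterion} to $Z=\hat RZ_0$.
\end{proof}

\begin{remark}\label{constant}
The factor $\hat RZ_0|_{v=0}=\exp\sum_{g\geq2}\hbar^{g-1}F_g$ can be found in the same way. Let $E$ be the operator that multiplies a monomial by its degree. Homogeneity and the constraint $L_0$ give $\big(E-\partial/\partial t_s+\frac1{8(2s+1)}\big)Z^{(s)}=0$. After the substitution \eqref{Z0} this becomes $\big(E-\hbar^{-1}\Omega(J_0,\theta)+\kappa\big)Z_0=0$ for a constant $\kappa$. Since $\hat R$ commutes with $E$, the series $\hat RZ_0$ satisfies the same equation with $J$ in place of $J_0$. Setting $v=0$ gives $(2g-2)F_g=\Omega(\bar\omega_{g,1},\theta)$, that is,
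\[
F_g=\frac1{2-2g}\sum_\alpha\res_{\cp_\alpha}\omega_{g,1}\int\omega_{0,1}.
\]
These are the usual free energies. If they are included in \eqref{ZS} as the terms with $n=0$, then \eqref{decomp} holds exactly.
\end{remark}

\section{Legendre ensemble}\label{sec:leg}

We check the signs on the curve $(x^2-4)y^2=1$, parametrised by $x=\zeta+1/\zeta$ and $y=\zeta/(\zeta^2-1)$, with $B=d\zeta\,d\zeta'/(\zeta-\zeta')^2$. Both zeros $\zeta=\pm1$ of $dx$ are irregular. Near them put $\zeta=\pm e^\lambda$ and $z=2\sqrt{\pm2}\,\sinh(\lambda/2)$, where $\sqrt{-2}=i\sqrt2$. Then
\[
y\,dx=d\lambda=\frac{1}{\sqrt{\pm2}}\Big(1\mp\frac{z^2}{16}+\cdots\Big)dz,\qquad
V_0^\pm=\frac{d\lambda}{\sqrt{\pm2}\,(\pm x-2)},\qquad
M_1=\frac1{16}\begin{pmatrix}-1&2i\\2i&1\end{pmatrix}.
\]
So $c_\pm^{-1}=\sqrt{\pm2}$, and Theorem~\ref{main} gives \eqref{leg}. In genus two, the shifts of $t_1$ by $\pm\frac1{16}$ contribute $\frac3{512}$ to $F_2$. The term $\frac\hbar2\sum(M_1)^\alpha_\beta\,\partial_{0,\alpha}\partial_{0,\beta}$ of $\hat r$ contributes $-\frac9{512}$ from the diagonal entries and $-\frac2{512}$ from the others. Hence $F_2=-\frac1{64}$.

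On the other hand, let $I_N=\frac1{N!}\int_{[-2,2]^N}\prod_{i<j}(x_i-x_j)^2\,dx_1\cdots dx_N$. The three term recurrence for Legendre polynomials gives $I_{N+1}I_{N-1}/I_N^2=4N^2/(4N^2-1)$. It follows that
\[
\log I_N=aN+b-\frac14\log N-\frac1{64N^2}+O(N^{-4})
\]
for constants $a$ and $b$. With $\hbar=N^{-2}$, this agrees with the value of $F_2$ above.

\appendix
\section{Local spectral curves}\label{sec:local}

On an arbitrary local curve \eqref{span} can fail. The same proof then gives a decomposition in the basis $W_k^\alpha$, of the form found in \cite{KO,BBCCN,XZ}.

\begin{proposition}\label{local}
For every spectral curve, the correlators are symmetric polynomials in the $W_k^\alpha$. Up to a factor independent of $v$, the partition function formed with this basis is $\hat BZ_0$, where $\hat B=\exp\big(\frac\hbar2\sum B^{\alpha\beta}_{kl}\,\partial_{k,\alpha}\partial_{l,\beta}\big)$.
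\end{proposition}

\begin{proof}
Take $\nabla=\sum W_k^\alpha\,\partial_{k,\alpha}$ and $\phi=\sum v^{k,\alpha}\eta_k^\alpha$. Then \eqref{insert} holds by definition, so the proof of Proposition~\ref{criterion} applies unchanged. Conjugation by $\hat B$ sends $v^{l,\beta}$ to $v^{l,\beta}+\hbar\sum B^{\alpha\beta}_{kl}\partial_{k,\alpha}$, so $\hat BJ_0=J\hat B$ by \eqref{W}. Conclude as in the proof of Theorem~\ref{main}.
\end{proof}

Finally, we show that nothing was lost by assuming \eqref{span}.

\begin{proposition}\label{necessary}
If all $\omega_{g,n}$ with $2g-2+n>0$ are polynomials in the $V_k^\alpha$, then \eqref{span} holds.
\end{proposition}

\begin{proof}
Let $\cv'$ be the span of the $V_k^\alpha$. By \eqref{W} and \eqref{M}, taking skew principal parts maps both $\cv$ and $\cv'$ isomorphically onto the span of the $\xi_k^\alpha$ with $k\geq0$. So it is enough to prove $\cv\subset\cv'$.

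Otherwise there is a linear functional $\chi$ on $\cv+\cv'$ that vanishes on $\cv'$ but not on $\cv$. Applied to the first argument, it kills every correlator. So $\partial_\chi=\sum\chi(W_k^\alpha)\,\partial_{k,\alpha}$ kills $\hat BZ_0$, by Proposition~\ref{local}. As $\hat B$ is invertible and commutes with $\partial_\chi$, we get $\partial_\chi\log Z_0=0$.

Choose $(k,\alpha)$ with $\chi(W_k^\alpha)\neq0$ and $k$ minimal. In $\partial_\chi\log Z_0$, consider the coefficient of $\hbar^{-1}(v^{0,\alpha})^{k+2}$ if $\cp_\alpha$ is regular, and of $\hbar^kv^{0,\alpha}$ if it is irregular. By the homogeneity in Theorem~\ref{vir}, neither the translation nor the derivatives $\partial_{l,\alpha}$ with $l>k$ contribute to it. It is therefore a nonzero multiple of the coefficient of $\hbar^{-1}t_0^{k+2}t_k$ in $\log Z^{\KW}$, respectively of $\hbar^kt_0t_k$ in $\log Z^{\BGW}$. The first is nonzero since $\int_{\overline{\mathcal M}_{0,k+3}}\psi_1^k=1$. By the constraint $L_0$, the second is a positive multiple of the coefficient of $\hbar^kt_k$, which equals $\frac{(2k+1)!!\,(2k-1)!!}{8^{k+1}(k+1)!}$ by \cite[(1.9)]{BR}. This is a contradiction.
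\end{proof}

\end{document}
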